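# Common Information Based Markov Perfect Equilibria of Finite Games: A Direct Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite stochastic games in which the controllers hold different information are considered. Nayyar, Gupta, Langbort and Başar showed that, when the belief conditioned on common information does not depend on the strategies, an equilibrium can be built backward in time from one-stage Bayesian games. Their proof passes through a game of virtual players and a Markov decision problem on beliefs. A direct proof is given here. It rests on one telescoping identity, which writes the loss from a deviation as a sum of losses in the one-stage games. The identity proves the correctness of the algorithm and its converse, for pure and behavioral strategies together and for any number of controllers. The only outside result used is Nash's theorem, which is needed for existence.

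## I. Introduction

When all players of a finite-horizon stochastic game [2] observe the state, Markov perfect equilibria [3] can be computed one stage at a time. This generally fails under asymmetric information, because the meaning of a player's data depends on the strategies used earlier. Nayyar, Gupta, Langbort and Başar [1] showed that backward induction survives if the belief based on common information is strategy independent. Their main theorem says that equilibria of a sequence of one-stage Bayesian games combine into a *common information based Markov perfect equilibrium*, and that such an equilibrium always exists in behavioral strategies.

The proof in [1] replaces the controllers by virtual players, shows that the belief is a controlled Markov process, and identifies each best response with the solution of a Markov decision problem. This route was carried over to linear-Gaussian games in [4]. Its first two steps were used for infinite-horizon games in [5]. Existence of equilibria with compressed information was proved in [6] for games with perfect recall, using best responses defined by a dynamic program. A value iteration indexed by common histories, rather than beliefs, was analyzed in [7].

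Is it necessary to solve the best response problem at all? We show that it is not. Whatever strategies are used, each time step, conditioned on the common information, is a play of one of the Bayesian games that the algorithm has already solved. A deviating controller gains nothing in any of these games, and summing over time finishes the proof.

The theorem, the algorithm and the equilibrium concept are due to [1]. Among later works, [7] is closest in spirit, since it also works with the controllers' own strategies. Our tools are known as well. The telescoping sum is the classical verification argument, often called the performance difference lemma [8]. It appears for Markov games in [9], and with an additional term for partially observed games in [10]. Drawing all random actions in advance goes back to Kuhn [11], and uniformly random play is used to define beliefs in [12]. Our contribution is to show that these devices, applied in the original game, prove the whole theorem.

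### A. Notation

Upper case letters are random variables and lower case letters are their values. Superscripts index controllers, and $-i$ stands for all controllers other than $i$. An omitted superscript denotes the whole tuple, as in $U_t=(U^1_t,\dots,U^n_t)$. The set of distributions on a finite set $\mathcal A$ is $\Delta(\mathcal A)$. Result numbers in [1] refer to the arXiv version.

### B. Organization

Section II describes the game. Section III proves that backward induction characterizes the equilibria, and Section IV proves existence. Section V discusses the argument, and Section VI concludes. The single lemma is proved in the Appendix.

## II. The Basic Game G1

### A. The Dynamic System

There are $n$ controllers and $T$ time steps. The state and the observations satisfy

$$
X_{t+1}=f_t(X_t,U_t,W^0_t),\qquad Y^i_t=h^i_t(X_t,W^i_t),
$$

where $U^i_t\in\mathcal U^i_t$ is the action of controller $i$. The primitive variables $X_1$, $W^0_t$, $W^i_t$ are mutually independent. All variables take finitely many values.

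### B. Information, Strategies and Costs

At time $t$, controller $i$ knows some of the observations $Y_1,\dots,Y_t$ and actions $U_1,\dots,U_{t-1}$. Its data are split into common information $C_t$, known to everyone, and private information $P^i_t\in\mathcal P^i_t$.

Under a (behavioral) strategy $g^i$, the action $U^i_t$ is drawn from a distribution $g^i_t(P^i_t,C_t)\in\Delta(\mathcal U^i_t)$, with independent randomization across controllers and times. A map $\gamma^i:\mathcal P^i_t\to\Delta(\mathcal U^i_t)$, such as $g^i_t(\cdot,c)$, is called a *prescription*. Strategies and prescriptions are *pure* if all their values are point masses.

Under the profile $g=(g^1,\dots,g^n)$, controller $i$ pays

$$
J^i(g)=\mathbb E^g\Big[\sum_{t=1}^T \ell^i(X_t,U_t)\Big].
$$

The profile is a Nash equilibrium if no controller can reduce its cost by changing only its own strategy.

### C. Evolution of Information

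**Assumption 1.** There are fixed maps $\zeta_{t+1}$ and $\xi^i_{t+1}$ such that

$$
C_{t+1}=(C_t,Z_{t+1}),\qquad Z_{t+1}=\zeta_{t+1}(P_t,U_t,Y_{t+1}),\qquad P^i_{t+1}=\xi^i_{t+1}(P^i_t,U^i_t,Y^i_{t+1}).
$$

Put $S_t=(X_t,P_t)$ and $N_t=(W^0_t,W^1_{t+1},\dots,W^n_{t+1})$. Substituting the system equations into Assumption 1 gives a fixed map $\Phi_t$ with

$$
(S_{t+1},Z_{t+1})=\Phi_t(S_t,U_t,N_t), \tag{1}
$$

where $N_t$ is independent of $(C_t,S_t,U_t)$. To avoid a separate terminal case, we take $S_{T+1}$ and $Z_{T+1}$ to be constants.

Given a distribution $\pi$ and prescriptions $\gamma=(\gamma^1,\dots,\gamma^n)$, consider one step of the system in isolation. Draw $S_t$ from $\pi$, draw each $U^i_t$ independently from $\gamma^i(P^i_t)$, and apply (1). We write $\mathbb P_t^{\pi,\gamma}$ and $\mathbb E_t^{\pi,\gamma}$ for probability and expectation in this experiment.

### D. Beliefs Based on Common Information

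A value $c$ of $C_t$ is *feasible* if it has positive probability under some pure profile.

**Assumption 2 (Strategy independence).** For each feasible value $c$ of $C_t$, the conditional law of $S_t$ given $C_t=c$ is the same under all pure profiles that give $c$ positive probability.

We denote this law by $\pi^c_t$ and put $\Pi_t=\pi_t^{C_t}$. The finite set of all the beliefs $\pi^c_t$ is $\mathcal R_t$. Assumptions 1 and 2 are those of [1], and they are in force from now on.

**Lemma 1.** There are maps $F_t$, not depending on the strategies, such that the following hold for every profile $g$, pure or not.

(a) If $\mathbb P^g(C_t=c)>0$, then $c$ is feasible. Given $C_t=c$, the vector $(S_t,U_t,S_{t+1},Z_{t+1})$ has law $\mathbb P_t^{\pi,\gamma}$, where $\pi=\pi^c_t$ and $\gamma=g_t(\cdot,c)$.

(b) $\Pi_{t+1}=F_t(\Pi_t,Z_{t+1})$ with probability one.

*Proof.* See the Appendix. ∎

*Remark 1.* For pure profiles, (a) restates Assumption 2 and (1), while (b) is stated in [1] as an equivalent form of Assumption 2. We prove the lemma so that neither this equivalence nor the passage to behavioral strategies is taken on trust. The reverse implication, from (b) to Assumption 2, follows by induction, since no action precedes $\Pi_1$.

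## III. Main Results

### A. Markov Perfect Equilibria

Let $c$ be a feasible value of $C_k$. In the *subgame at* $(k,c)$, the controllers use any earlier control laws that give $c$ positive probability, follow a profile $g$ from time $k$ on, and we condition on $C_k=c$. The earlier laws do not matter, because $S_k$ has conditional law $\pi^c_k$ in every case. We write $\mathbb E^g_{k,c}$ for expectation in this subgame and set

$$
J^i_k(g\mid c)=\mathbb E^g_{k,c}\Big[\sum_{t=k}^T\ell^i(X_t,U_t)\Big].
$$

A *belief based profile* $\psi$ specifies prescriptions $\psi_t(\pi)$ for every $t$ and every $\pi\in\mathcal R_t$. We identify it with the profile $g_t(\cdot,c)=\psi_t(\pi^c_t)$.

**Definition 1.** A belief based profile $\psi$ is a *common information based Markov perfect equilibrium* if

$$
J^i_k(\psi\mid c)\le J^i_k(g^i,\psi^{-i}\mid c)
$$

for every time $k$, feasible $c$, controller $i$ and strategy $g^i$.

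The deviation $g^i$ may use all of $(P^i_t,C_t)$. Taking $k=1$ and averaging over $C_1$ shows that such a profile is a Nash equilibrium of **G1**.

*Remark 2.* In [1], this notion is defined as Markov perfect equilibrium of a game **G2**, in which virtual player $i$ chooses the maps $c\mapsto g^i_t(\cdot,c)$ and pays $J^i$. That is the strategy $g^i$ in different notation, with the same cost in every subgame. Definition 1 therefore says exactly that $\psi$ is a Markov perfect equilibrium of **G2**.

### B. The Backward Induction Algorithm

For a belief based profile $\psi$, set $V^i_{T+1}=0$. For $t=T,\dots,1$ and $\pi\in\mathcal R_t$, define

$$
Q^i_t(\pi,\gamma)=\mathbb E_t^{\pi,\gamma}\big[\ell^i(X_t,U_t)+V^i_{t+1}(F_t(\pi,Z_{t+1}))\big],\qquad V^i_t(\pi)=Q^i_t(\pi,\psi_t(\pi)). \tag{2}
$$

These are well defined. Indeed, if $\pi=\pi^c_t$ and $\mathbb P_t^{\pi,\gamma}(Z_{t+1}=z)>0$, then Lemma 1, applied to a profile that reaches $c$ and then uses $\gamma$, gives $F_t(\pi,z)=\pi^{(c,z)}_{t+1}\in\mathcal R_{t+1}$.

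Let $SG_t(\pi)$ be the one-stage Bayesian game in which $S_t$ has law $\pi$, and agent $i$ observes $P^i_t$, chooses $U^i_t$ and pays the bracketed quantity in (2). This game depends only on $\psi_{t+1},\dots,\psi_T$.

Prescriptions $\gamma$ form a *Bayesian Nash equilibrium* if, for each $i$ and each $p^i$ of positive probability, $\gamma^i(p^i)$ is supported on actions that minimize agent $i$'s expected cost given $P^i_t=p^i$. Now $Q^i_t$ is the average of these conditional costs, and $\gamma^i(p^i)$ enters only the term for $p^i$, linearly. Hence the equilibrium condition is equivalent to

$$
Q^i_t(\pi,\tilde\gamma^i,\gamma^{-i})\ \ge\ Q^i_t(\pi,\gamma)\qquad\text{for all } i \text{ and } \tilde\gamma^i, \tag{3}
$$

and it suffices to test pure $\tilde\gamma^i$.

**Algorithm 1.** For $t=T,\dots,1$ and each $\pi\in\mathcal R_t$:

1. Choose a Bayesian Nash equilibrium of $SG_t(\pi)$ and call it $\psi_t(\pi)$.
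2. Record its expected costs $V^i_t(\pi)$.

If pure equilibria are chosen, this is Algorithm 1 of [1]. If mixed ones are allowed, it is Algorithm 2 of [1].

### C. Correctness of the Algorithm

**Theorem 1.** A belief based profile $\psi$ is a common information based Markov perfect equilibrium if and only if $\psi_t(\pi)$ is a Bayesian Nash equilibrium of $SG_t(\pi)$ for all $t$ and all $\pi\in\mathcal R_t$. In particular, every output of Algorithm 1 is such an equilibrium, and hence a Nash equilibrium of **G1**.

*Proof.* Let $g$ be any profile and put $\Gamma_t=g_t(\cdot,C_t)$. In the subgame at $(k,c)$, Lemma 1 and (2) give, for $t\ge k$,

$$
\mathbb E^g_{k,c}\big[\ell^i(X_t,U_t)+V^i_{t+1}(\Pi_{t+1})\,\big|\,C_t\big]=Q^i_t(\Pi_t,\Gamma_t). \tag{4}
$$

Subtract $V^i_t(\Pi_t)$, take expectations, and sum over $t=k,\dots,T$. The $V$ terms on the left telescope, leaving

$$
J^i_k(g\mid c)-V^i_k(\pi^c_k)=\mathbb E^g_{k,c}\sum_{t=k}^T\Big[Q^i_t(\Pi_t,\Gamma_t)-Q^i_t(\Pi_t,\psi_t(\Pi_t))\Big]. \tag{5}
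$$

For $g=\psi$ every bracket vanishes, so the left side of (5) is always $J^i_k(g\mid c)-J^i_k(\psi\mid c)$.

Suppose that each $\psi_t(\pi)$ satisfies (3). For $g=(g^i,\psi^{-i})$ every bracket is then nonnegative, so $\psi$ satisfies Definition 1.

Conversely, suppose that $\psi$ satisfies Definition 1, and let $\pi=\pi^c_k$. Let controller $i$ use $\tilde\gamma^i$ at time $k$ and follow $\psi^i$ afterwards. Only the bracket with $t=k$ remains, and it must be nonnegative. This is (3) for $\psi_k(\pi)$. ∎

*Remark 3.* The last sentence of Theorem 1 contains Theorem 3 of [1]. The equivalence is Theorem 2 of [1], since (3) says that $\psi^i_t(\pi)$ minimizes $Q^i_t(\pi,\cdot,\psi^{-i}_t(\pi))$, with minimum $V^i_t(\pi)$. The converse needs only pure deviations, so Theorem 1 also holds when all strategies are required to be pure.

## IV. Existence of Equilibrium in Behavioral Strategies

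We use Nash's theorem [13]: a game with finitely many players, each having finitely many actions, has an equilibrium in independently mixed actions. The next result is Theorem 4 of [1].

**Theorem 2.** Game **G1** has a common information based Markov perfect equilibrium in behavioral strategies, and Algorithm 1 finds one.

*Proof.* By Theorem 1, it suffices to show that every $SG_t(\pi)$ has a Bayesian Nash equilibrium. As usual [14], treat each pair $(i,p^i)$ of positive probability as a separate player. Its action set is $\mathcal U^i_t$, and its cost is agent $i$'s expected cost given $P^i_t=p^i$. Nash's theorem supplies equilibrium mixed actions $\gamma^i(p^i)$. Extended arbitrarily to the remaining values $p^i$, they form a Bayesian Nash equilibrium. ∎

## V. Discussion

### A. The Role of Assumption 2

Assumption 2 enters the proof of Theorem 1 through (4). It ensures that, even after a deviation, $S_t$ has the conditional law for which the one-stage equilibrium was computed. Without it, the expectation in (4) could be taken under another law, for which (3) gives no information.

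The proof conditions only on common information. It therefore covers controllers that forget private data, as Assumption 1 permits.

### B. Comparison with the Earlier Proof

In [1], the main theorem rests on the following chain:

1. a belief update that depends on the prescriptions (Lemma 1 there);
2. the correspondence between equilibria of **G1** and **G2** (Theorem 1 there);
3. the controlled Markov property of the belief (Lemma 7 there);
4. the existence of belief based best responses (Lemma 8 there);
5. the optimality conditions for a Markov decision problem, invoked in every subgame (Theorem 2 there).

The chain is then invoked a second time for behavioral strategies.

The present proof keeps only the elementary fact behind steps 1 and 3, namely that a time step is a copy of the one-step experiment. It constructs no transition law on beliefs and no best response, and it uses no result on Markov decision problems. The only value functions are the costs of the candidate $\psi$ itself. The conclusion of step 5 is read off from (5).

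## VI. Concluding Remarks

Under strategy independence of beliefs, the loss from a deviation in **G1** equals the expected sum of its losses in the one-stage games. This identity gives the backward induction theorem of [1] and its converse, and with Nash's theorem it gives existence. It also controls errors: if (3) holds only up to $\varepsilon_t$ at time $t$, then by (5) no deviation gains more than $\varepsilon_k+\dots+\varepsilon_T$ in any subgame starting at time $k$.

## Appendix: Proof of Lemma 1

(a) For every $(i,t,p^i,c)$, draw an action from $g^i_t(p^i,c)$ before play begins, independently of the other draws and of the primitive variables. This produces a random pure profile $G$. The draws for time $t$ are not consulted before time $t$, so playing $G$ generates the same law as playing $g$.

In particular, a value $c$ with positive probability under $g$ is feasible. By Assumption 2, every realization of $G$ satisfies

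$$
\mathbb P^{G}(S_t=s,\,C_t=c)=\pi^c_t(s)\,\mathbb P^{G}(C_t=c),
$$

where both sides vanish if $G$ cannot reach $c$. Averaging over $G$ gives the same equation for $g$. Thus, given $C_t=c$, the variable $S_t$ has law $\pi^c_t$. The actions are then drawn from $g_t(\cdot,c)$, and (1) is applied with independent noise. This is the experiment that defines $\mathbb P_t^{\pi,\gamma}$.

(b) Let $\bar g$ be the profile in which all actions are chosen uniformly at random, and let $\bar\gamma$ be its prescriptions. Define

$$
F_t(\pi,z)=\mathbb P_t^{\pi,\bar\gamma}(S_{t+1}=\cdot\mid Z_{t+1}=z)
$$

when the conditioning event has positive probability, and arbitrarily otherwise. Under $\bar g$, any sequence of actions can accompany any realization of the primitive variables. Hence every feasible value $(c,z)$ of $C_{t+1}$ has positive probability under $\bar g$. Applying (a) to $\bar g$, first at time $t+1$ and then at time $t$, gives

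$$
\pi^{(c,z)}_{t+1}=\mathbb P^{\bar g}(S_{t+1}=\cdot\mid C_t=c,\,Z_{t+1}=z)=F_t(\pi^c_t,z).
$$

By (a), $C_{t+1}$ is feasible with probability one under every profile, which proves (b). ∎
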